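\documentclass[12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\allowdisplaybreaks[4]
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thme}{Theorem}[section]
\renewcommand{\thethme}{\arabic{section}.\Alph{thme}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{pron}{Proposition}[section]
\newtheorem{Corol}{Corollary}[section]
\newtheorem{re}{Remark}[section]
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}
\title{\large\bf The infinite-time ruin probability for the whole subexponential class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}{\small\bf Abstract}\end{center}

{\small
Let $\psi(x)$ be the infinite-time ruin probability in the discrete-time model with independent insurance and financial risks. For subexponential losses one expects $\psi(x)\sim U(x)$, where $U$ is the sum of the tails of the discounted losses, but this is known only for subclasses. Let $K$ be the distribution with tail $\min\{1,U\}$. We prove that $\psi(x)\sim\frac12\ov{K*K}(x)$ for every subexponential loss with a finite logarithmic moment, provided that $U$ is finite and the discount factors satisfy one condition. This condition is automatic when they do not exceed one, and it is necessary if the formula is to hold at all premium levels. We deduce a necessary and sufficient condition for $\psi(x)\sim U(x)$, and show that this relation can fail even for a constant interest rate and losses with all moments finite. For discount factors not exceeding one we also solve the reverse problem: $\psi$ is a subexponential tail if and only if $K$ is subexponential, whatever the dependence between the two risks.
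\medskip

{\it Keywords:} infinite-time ruin probability; perpetuity; product convolution; single big jump; subexponential distribution
\medskip

{\it AMS 2020 Subject Classification:} Primary 60E05, secondary 60H25, 62E20, 91G05.}

\section{Introduction and main results}

Let $(Z,Y),(Z_1,Y_1),(Z_2,Y_2),\ldots$ be independent and identically distributed pairs, where $Z$ is real-valued and unbounded above, and $Y>0$. We take $Z$ and $Y$ to be independent unless the contrary is stated. Write $X=Z^+$ and $X_i=Z_i^+$, and let $F$, $G$ and $H$ be the distributions of $X$, $Y$ and $XY$. Put
$$\Pi_0=1,\qquad \Pi_i=Y_1\cdots Y_i,\qquad S_n=\sum_{i=1}^nZ_i\Pi_i,\qquad \psi(x)=P\Big(\sup_{n\ge1}S_n>x\Big).$$
In the risk model of Nyrhinen (1999), $Z_i$ and $Y_i$ are the net loss and the discount factor of period $i$, and $\psi(x)$ is the probability of ever being ruined from initial capital $x$. For $c\ge0$, let $\psi_c$ be the ruin probability when the premium is raised by $c$, that is, when every $Z_i$ is replaced by $Z_i-c$.

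Let $H_i$ be the distribution of the product $X_i\Pi_i$, and set
$$U(x)=\sum_{i=1}^\infty\ov H_i(x),\qquad V(x)=\sum_{i=1}^\infty P(\Pi_i>x),\qquad x>0,$$
where a bar denotes the tail. Our standing assumption is
\begin{equation}\label{stand}
E\log^+|Z|<\infty\qquad\text{and}\qquad V(x)<\infty\ \text{ for all } x>0.
\end{equation}
Its second part is necessary for $U$ to be finite. It holds if $EY^p<1$ for some $p>0$, and in particular if $Y\le1$ and $P(Y<1)>0$. Under (\ref{stand}), $U$ is finite and $S_n$ converges a.s.\ to a limit $S_\infty$, called a perpetuity; see Subsection 2.1. The principle of a single big jump predicts that, for heavy-tailed losses,
\begin{equation}\label{sbj}
\psi(x)\sim U(x).
\end{equation}
Our aim is to decide when this is true, and to find the correct formula for subexponential losses in general.

Limits are taken as $x\to\infty$ when nothing else is indicated. We write $f\sim g$ if $f/g\to1$, $f\lesssim g$ or $g\gtrsim f$ if $\limsup f/g\le1$, and $f\asymp g$ if $f=O(g)$ and $g=O(f)$. A distribution $T$ on $[0,\infty)$ with unbounded support is long-tailed, $T\in\cL$, if $\ov T(x-1)\sim\ov T(x)$. It is subexponential, $T\in\cS$, if $\ov{T^{*2}}(x)\sim2\ov T(x)$, and of dominated variation, $T\in\cD$, if $\ov T(x/2)=O(\ov T(x))$. A real random variable is called subexponential if the distribution of its positive part is. The class $\cA$ consists of those $T\in\cS$ with $\limsup\ov T(\lambda x)/\ov T(x)<1$ for some $\lambda>1$. The class $\cS^*$ of Kl\"uppelberg (1988) consists of those $T$ with finite mean $m$ and $\int_0^x\ov T(x-u)\ov T(u)\,du\sim2m\ov T(x)$. Both $\cL\cap\cD$ and $\cS^*$ are contained in $\cS$, and $\cS\subset\cL$; see Foss et al.\ (2013).

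We first review what is known about (\ref{sbj}). For regularly varying $\ov F$ and discount factors with suitable moments, it goes back to Grincevi\v cius (1975) and Grey (1994); see Tang and Tsitsiashvili (2004) for the ruin problem, and Gao et al.\ (2026) for recent work on the moment conditions. Damek and Ko\l odziejek (2020) treated the critical case in which $\ov F$ is regularly varying with index $-\kappa$ and $EY^\kappa=1$. Dyszewski (2016) and Korshunov (2020) treated slowly varying tails, under subexponential assumptions on the logarithmic scale. For a constant interest rate, Tang (2004) and Hao and Tang (2008) obtained the formula for subexponential losses under additional assumptions on the decay of $\ov F$. For random $Y\le1$, the closest result is that of Tang and Yuan (2016), who assume that $F\in\cS$ has a nonzero lower Karamata index. For unbounded discount factors, Promyslov (2026) proves (\ref{sbj}) for $F\in\cD\cap\cA$ under moment conditions tied to the Matuszewska indices of $F$. Several of these papers allow dependence or time inhomogeneity, but none covers the whole class $\cS$.

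The individual terms of $U$ are much better understood. We shall use the following result.

\begin{thme}\label{thA} (Cline and Samorodnitsky (1994), Corollary 2.5.)
If $F\in\cS$ and $Y$ is bounded, then $H\in\cS$.
\end{thme}

Xu et al.\ (2018) found the necessary and sufficient condition for $H\in\cS$ when $F\in\cS$ and $Y$ is arbitrary, and applied it to ruin in finite time. For infinite time they obtained one half of (\ref{sbj}).

\begin{thme}\label{thB} (Xu et al.\ (2018), Proposition 4.1.)
If $F\in\cA$ and $Y\le1$, then $\psi(x)\gtrsim U(x)$.
\end{thme}

They raised the problem of an asymptotic upper bound for subexponential $F$ that is not regularly varying. Our main result gives the exact asymptotics, with no restriction to a subclass of $\cS$. The answer is in general not $U$. Let $K$ be the distribution on $(0,\infty)$ with tail
$$\ov K(x)=\min\{1,U(x)\},\qquad x>0.$$

\begin{thm}\label{th1}
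Let $F\in\cS$. If
\begin{equation}\label{dom}
V(x)=o\big(U(x)\big),
\end{equation}
then
\begin{equation}\label{main}
\psi(x)\sim P(S_\infty>x)\sim\tfrac12\,\ov{K^{*2}}(x).
\end{equation}
Moreover, $\psi_c(x)\sim\frac12\ov{K^{*2}}(x)$ for all $c\ge0$ if and only if (\ref{dom}) holds.
\end{thm}

When $Y\le1$, the function $V$ vanishes on $[1,\infty)$. Hence (\ref{main}) then holds for every $F\in\cS$ and every $G$ satisfying (\ref{stand}). The theorem also yields the following criterion for (\ref{sbj}).

\begin{Corol}\label{cor1}
Let $F\in\cS$. Then $\psi_c(x)\sim U(x)$ for all $c\ge0$ if and only if (\ref{dom}) holds and $K\in\cS$. If $Y\le1$, then (\ref{sbj}) holds if and only if $K\in\cS$.
\end{Corol}

When the investment can lose money, a long tail is already enough.

\begin{thm}\label{th2}
Let $P(Y>1)>0$.

(i) If $F\in\cL$ and (\ref{dom}) holds, then $K\in\cL\cap\cD$ and $\psi(x)\sim P(S_\infty>x)\sim U(x)$.

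(ii) If (\ref{dom}) fails, then, whatever $F$ is, $\liminf\psi_c(x)/U(x)<1$ for all sufficiently large $c$.
\end{thm}

\begin{re}
(i) Condition (\ref{dom}) says that the insurance risk dominates the financial risk. It is the infinite-time counterpart of the condition $\ov G(x)=o(\ov H(bx))$, $b>0$, used by Xu et al.\ (2018) in finite time. Under Cram\'er's condition it is exactly complementary to the moment assumption of Kesten (1973) and Goldie (1991); see Subsection 3.1. We claim no asymptotic formula when (\ref{dom}) fails.

(ii) The excess of $\frac12\ov{K^{*2}}$ over $U$ accounts for ruin by two losses: one discounted loss falls short of $x$, and a much later loss fills the gap.
\end{re}

Next we turn to the reverse problem of deciding when $\psi$ is itself a subexponential tail. The answer is analogous to the theorem of Embrechts et al.\ (1979) on infinitely divisible laws, and to the criterion for the maximum of a random walk (see Korshunov (1997)). It needs no class assumption on $F$ and no independence within a period.

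\begin{thm}\label{th3}
Let $Y\le1$, and let the dependence between $Z$ and $Y$ be arbitrary. The following are equivalent:

(a) $K\in\cS$;\qquad (b) $\sup_nS_n$ is subexponential;\qquad (c) $S_\infty$ is subexponential.

\noindent Each of them implies $\psi(x)\sim P(S_\infty>x)\sim U(x)$.
\end{thm}

If $F\in\cS$ and $Y\le1$, then every $H_i$ is subexponential by Theorem \ref{thA}, and one might suppose that $K\in\cS$ follows. It does not, so the convolution in (\ref{main}) cannot be removed.

\begin{pron}\label{pr1}
There is a continuous $F\in\cS$ with all moments finite such that
$$\limsup\psi(x)/U(x)=\infty$$
whenever $G$ has an atom at its right endpoint $s\le1$ and $E\log Y>-\infty$. In these cases neither $\sup_nS_n$ nor $S_\infty$ is subexponential.
\end{pron}

\begin{re}
The proposition covers every constant $Y\in(0,1)$. Thus the single big jump formula can fail under a constant interest rate, and a stationary AR(1) sequence with subexponential noise need not have a subexponential marginal distribution.
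\end{re}

The results above are proved in Section 2. In Section 3 we examine condition (\ref{dom}) and the condition $K\in\cS$. Section 4 applies the results to the renewal risk model with a constant force of interest.

\section{Proofs}

\subsection{Preliminary estimates}

Put $B=XY$, $B_i=X_iY_i$, and
$$\xi_i=X_i\Pi_i=B_i\Pi_{i-1},\qquad R=\sum_{i\ge1}\xi_i,\qquad D_n=\sum_{i=1}^n|Z_i|\Pi_i,\qquad D=D_\infty .$$
Let $\mu=\sum_{i\ge1}H_i$, the measure on $(0,\infty)$ with tail $U$. With $V(\infty)=0$, we have $U(x)=\ov H(x)+EV(x/B)$ under any dependence, and $U(x)=EV(x/X)$ when $Z$ and $Y$ are independent. Since $Y>0$, we have $V(t)\to\infty$ as $t\downarrow0$. By the strong Markov property we mean that the pairs $(Z_i,Y_i)$ following a stopping time form an independent copy of the whole sequence. The letters $C,C',C''$ denote constants that may change from place to place.

\begin{lemma}\label{l1}
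Let $Z$ and $Y$ be independent, or let $Y\le1$. For $\lambda>1$ and $t>0$ put $C_\lambda=1+V(1/\lambda)$ and $\sigma_t=\inf\{i\ge0:\Pi_i>t\}$. Then, for all $t,u>0$,
\begin{equation}\label{occ}
\sum_{i\ge0}P(t<\Pi_i\le\lambda t)\le C_\lambda P(\sigma_t<\infty),\qquad P(\sigma_t<\infty)V(u/t)\le V(u).
\end{equation}
If $\zeta\ge0$ is independent of $(\Pi_i)$ and $V(\lambda\eta)>0$, then, for all $x>0$,
\begin{equation}\label{late}
\sum_{i\ge0}P(x/\lambda<\zeta\Pi_i\le x,\ \Pi_i\le\eta)\le\frac{C_\lambda}{V(\lambda\eta)}\,EV(x/\zeta).
\end{equation}
If $Y\le1$, then, for all $x>0$,
\begin{equation}\label{loc}
\mu\big((x,\lambda x]\big)\le C_\lambda\ov H(x).
\end{equation}
If $P(Y>1)>0$, then, with $d_\lambda=1/P(\sigma_\lambda<\infty)<\infty$, for all $x>0$,
\begin{equation}\label{dbl}
V(x/\lambda)\le d_\lambda V(x),\qquad U(x/\lambda)\le d_\lambda U(x).
\end{equation}
\end{lemma}

\begin{proof}
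After the first visit of $(\Pi_i)$ to $(t,\lambda t]$, another visit requires the product of the subsequent factors to exceed $1/\lambda$. This gives the first inequality in (\ref{occ}). On $\{\sigma_t<\infty\}$, the conditional expected number of $i>\sigma_t$ with $\Pi_i>u$ is $V(u/\Pi_{\sigma_t})\ge V(u/t)$, which gives the second.

Given $\zeta=a$, the sum in (\ref{late}) is at most $C_\lambda$. It vanishes unless $x/a<\lambda\eta$, in which case $V(x/a)\ge V(\lambda\eta)$. This proves (\ref{late}). Similarly, if $Y\le1$, then $\sum_{i\ge0}P(x<b\Pi_i\le\lambda x)\le C_\lambda\one(b>x)$, and integration against $H(db)$ gives (\ref{loc}). Finally, (\ref{dbl}) follows from (\ref{occ}) with $t=\lambda$ and from $U(x)=EV(x/X)$.
\end{proof}

Let
$$\phi(w)=E\min\{1,w|Z|\},\qquad \Theta(w)=\sum_{k\ge0}\phi(2^{-k}w).$$
Since $E\log^+|Z|<\infty$, the function $\Theta$ is finite, and $\Theta(w)\to0$ as $w\downarrow0$ by dominated convergence. By (\ref{occ}), $\sum_{i\ge0}E\phi(\Pi_i)\le V(1)+C_2\Theta(1)$. Hence $\sum_iE\min\{1,|Z_i|\Pi_i\}<\infty$; in the dependent case with $Y\le1$ we use $\Pi_i\le\Pi_{i-1}$ here. It follows that $U$ is finite and $D<\infty$ a.s. Writing $\chi(x)=P(S_\infty>x)$ for real $x$, we have
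$$\chi(x)\le\psi(x)\le P(R>x),\qquad x>0.$$

\begin{lemma}\label{l2}
Let $F\in\cL$ and let (\ref{dom}) hold. Then $V(\delta x)=o(U(x))$ for every $\delta>0$, $K\in\cL$, and, for every real $c$,
$$U_c(x):=\sum_{i\ge1}P\big((X_i-c)\Pi_i>x\big)\sim U(x).$$
\end{lemma}

\begin{proof}
The first assertion is trivial if $Y\le1$, and follows from (\ref{dbl}) otherwise. In $U_c(x)=\sum_iE\ov F(x/\Pi_i+c)$, the events $\{\Pi_i>\delta x\}$ contribute at most $V(\delta x)$, and the same is true for $U=U_0$. On $\{\Pi_i\le\delta x\}$, the ratio $\ov F(x/\Pi_i+c)/\ov F(x/\Pi_i)$ is uniformly close to $1$ when $\delta$ is small. Thus $U_c\sim U$. Splitting according to whether $\Pi_i\le\eta$ and using (\ref{late}) with $\zeta=X$, we get, for $x\ge2$,
$$U(x-1)-U(x)\le C_2U(x)/V(2\eta)+U_{-1/\eta}(x)-U(x).$$
Divide by $U(x)$, and let $x\to\infty$ and then $\eta\downarrow0$.
\end{proof}

We shall use two standard facts. Let $T\in\cS$, and let $\zeta_1,\zeta_2,\ldots$ be independent and nonnegative, with $P(\zeta_i>x)\le C\ov T(x)$ for all $x\ge0$. Then, for each $n\ge2$,
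\begin{equation}\label{S1}
\lim_{L\to\infty}\limsup_{x\to\infty}\frac{P(\zeta_1+\cdots+\zeta_n>x,\ \zeta_1>L,\ \zeta_2>L)}{\ov T(x)}=0,
\end{equation}
and for each $\delta>0$ there is $C'=C'(T,C,\delta)$ such that
\begin{equation}\label{S2}
P(\zeta_1+\cdots+\zeta_n>x)\le C'(1+\delta)^n\,\ov T(x),\qquad n\ge1,\ x\ge0.
\end{equation}
By stochastic domination it suffices to consider $\zeta_i$ with the common subexponential tail $\min\{1,C\ov T\}$. Then (\ref{S2}) is Kesten's bound (see Foss et al.\ (2013)). To get (\ref{S1}), remove from $\{\zeta_1+\cdots+\zeta_n>x\}$ the $n$ disjoint events $\{\zeta_i>x,\ \max_{j\ne i}\zeta_j\le L\}$.

We also use the following \emph{comparison principle}, obtained by integrating over level sets. Suppose that two measures satisfy $\mu_1((t,\infty))\le C\mu_2((t,\infty))$ for all $t\ge x/2$. Then $\int f\,d\mu_1\le C\int f\,d\mu_2$ for every nondecreasing $f$ that vanishes on $(-\infty,x/2]$.

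\subsection{Proof of Theorem \ref{th1}}

If $P(Y>1)>0$, then (\ref{main}) follows from Theorem \ref{th2}(i), because $\cL\cap\cD\subset\cS$. That theorem is proved independently in Subsection 2.3. For the case $Y\le1$ we need three lemmas. In all three, $Y\le1$ and \emph{the dependence between $Z$ and $Y$ is arbitrary}.

The first lemma bounds the tail of $R$ with the sharp constant $1$, at the price of a change of scale.

\begin{lemma}\label{l3}
If $T\in\cS$ and $\ov H=O(\ov T)$, then $P(R>8x)\le U(x)+o(\ov T(x))$.
\end{lemma}

\begin{proof}
There is $C>1$ with $\ov T(a)\ov T(b)\le\ov{T^{*2}}(a+b)\le C\ov T(a+b)$ for all $a,b\ge0$. Hence $Q=\log(C/\ov T)$ is positive, nondecreasing and subadditive, and so $Q(x)\le(2x/a)Q(a)$ for $0<a\le x$. Put $\theta=\theta(x)=Q(x)/(4x)$. Then $\theta\to0$ because $T\in\cL$, and
$$\ov H(a)\le C'e^{-2\theta a},\qquad 0<a\le x .$$
For $0<y\le1$ let $m_y(a)=\sum_iP(a<y\xi_i\le x)$. Clearly $m_y(a)\le U(a)$. Also, by (\ref{loc}),
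$$m_y(a)\le C_2\sum_{k\ge0:\,2^ka<x}\ov H(2^ka)\le C''\sum_{k\ge0}e^{-2^{k+1}\theta a}.$$
Thus, with $g(b)=(e^{\theta b}-1)\one(b\le x)$,
$$\sup_{0<y\le1}\sum_iEg(y\xi_i)=\sup_{0<y\le1}\int_0^x\theta e^{\theta a}m_y(a)\,da
\le\int_0^\infty e^u\min\Big\{U(u/\theta),\,C''\sum_{k\ge0}e^{-2^{k+1}u}\Big\}du .$$
Since $\sum_k(2^{k+1}-1)^{-1}<\infty$, the last integral tends to $0$ by dominated convergence. Take $x$ so large that it is at most $1/2$. As in the proof of Khas'minskii's lemma, expand the product below and condition successively at the times $i_{k-1},\ldots,i_1$. Since all $\Pi_i\le1$, this gives
$$E\prod_{i\ge1}\big(1+g(\xi_i)\big)=1+\sum_{k\ge1}\ \sum_{i_1<\cdots<i_k}E\,g(\xi_{i_1})\cdots g(\xi_{i_k})\le\sum_{k\ge0}2^{-k}=2 .$$
On $\{\sup_i\xi_i\le x\}$ the product equals $e^{\theta R}$. Therefore
$$P(R>8x)\le U(x)+2e^{-8\theta x}\le U(x)+2\ov T(x)^2.\qedhere$$
\end{proof}

The change of scale is harmless for the late part of the series, by (\ref{late}). To separate this part, fix $\eta\in(0,1/16)$ with $V(16\eta)>0$, and set
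$$\tau=\inf\{n:\Pi_n\le\eta\},\qquad A=\sum_{i\le\tau}\xi_i,\qquad U^\eta(x)=\sum_{i\ge1}P(\xi_i>x,\ i\le\tau).$$
Then $R=A+\Pi_\tau R'$, where $R'$ is a copy of $R$ independent of $(A,\Pi_\tau)$.

\begin{lemma}\label{l4}
Let $T\in\cS$ and $\ov H=O(\ov T)$. Then
\begin{equation}\label{split}
P(R>x)\le P(A>x/2,\ A+R'/8>x)+U(x)-U^\eta(x)+\frac{C_{16}}{V(16\eta)}U(x)+o(\ov T(x)).
\end{equation}
Moreover, for each $\eps>0$ there is $L$ such that, for all large $x$,
\begin{equation}\label{near}
P(A>x)\le U^\eta(x-L)+\eps\ov T(x).
\end{equation}
\end{lemma}

\begin{proof}
If $R>x$ and $\Pi_\tau R'\le x/2$, then $A>x/2$ and $A+R'/8>x$. Since $x/(16\Pi_\tau)\ge x$, Lemma \ref{l3} gives
$$P(\Pi_\tau R'>x/2)\le EU\Big(\frac{x}{16\Pi_\tau}\Big)+o(\ov T(x))=\sum_iP(\xi_i>x/16,\ i>\tau)+o(\ov T(x)).$$
In the last sum the events $\{\xi_i>x\}$ contribute $U(x)-U^\eta(x)$. As $\{i>\tau\}=\{\Pi_{i-1}\le\eta\}$, the rest is at most $C_{16}U(x)/V(16\eta)$, by (\ref{late}) with $\zeta=B$. This proves (\ref{split}).

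Choose $r<1$ with $P(Y\le r)>0$, and an integer $m$ with $r^m\le\eta$. Let $N$ be the $m$th index $i$ with $Y_i\le r$. Then $\tau\le N$, $A\le B_1+\cdots+B_N$, and $E(1+\delta)^N<\infty$ for some $\delta>0$. Given all the indicators $\one(Y_i\le r)$, the $B_i$ are independent, and their tails are bounded by a fixed multiple of $\ov T$. By (\ref{S2}), for $n$ large enough and all $x\ge0$,
$$P(A>x,\ N>n)\le C'E\big[(1+\delta)^N;N>n\big]\ov T(x)\le\eps\ov T(x)/2 .$$
Now suppose that $N\le n$, that $A>x>L$, and that $\xi_i\le x-L$ for all $i\le\tau$. The terms of $A$ other than the largest then add up to more than $L$. Hence at least two of $B_1,\ldots,B_n$ exceed $L/n$, and $B_1+\cdots+B_n>x$. For $L$ large enough, (\ref{S1}) shows that this has probability at most $\eps\ov T(x)/2$ for all large $x$. This proves (\ref{near}).
\end{proof}

\begin{lemma}\label{l5}
Put $\pi_L=P(D\le L)^2$. For $x>2L>0$,
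\begin{equation}\label{low}
\chi(x-L)\ge\pi_L\Big\{U(x+L)+\sum_{i\ge1}E\Big[\chi\Big(\frac{x-\xi_i}{\Pi_i}\Big);\ x/2<\xi_i\le x\Big]\Big\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $E_i=\{\xi_i>x/2,\ \xi_i+S_\infty-S_i>x\}$ and $\Phi(x)=\sum_iP(E_i)$. The function $\Phi$ is finite and nonincreasing. The events $E_i\cap\{D_{i-1}\le L\}$ are disjoint, since $D_i>L$ on $E_i$, and each of them implies $S_\infty>x-L$. With $\rho=\inf\{n:D_n>L\}$, the strong Markov property gives
$$\sum_iP(E_i,\ D_{i-1}>L)=E\big[\Phi(x/\Pi_\rho);\rho<\infty\big]\le P(D>L)\Phi(x).$$
Hence $\chi(x-L)\ge P(D\le L)\Phi(x)$. Finally,
$$\Phi(x)=\sum_iE\big[\chi\big((x-\xi_i)/\Pi_i\big);\ \xi_i>x/2\big].$$
On $\{\xi_i>x+L\}$ the argument of $\chi$ is less than $-L$, so its value is at least $P(D\le L)$.
\end{proof}

We now prove (\ref{main}) for independent $Z$ and $Y$, with $F\in\cS$ and $Y\le1$. By Theorem \ref{thA}, the lemmas apply with $T=H$. Note that $\ov H\le U$, and that $K\in\cL$ by Lemma \ref{l2}. Define
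$$J(x)=\int_{(x/2,x]}\ov K(x-a)\,\mu(da).$$

\emph{Step 1: negligible changes of the integrand.} For $t\ge x/2$, (\ref{loc}) gives $\mu((t,x])\le C_2\ov H(t)$. Apply the comparison principle to the restriction of $\mu$ to $(x/2,x]$ and to the function $a\mapsto\ov H(\max\{x-a,L\})\one(a>x/2)$. We obtain
$$\int_{(x/2,x]}\ov H(x-a)\,\mu(da)\le\mu\big((x-L,x]\big)+C_2P(B_1>x/2,\ B_2>L,\ B_1+B_2>x).$$
By $K\in\cL$ and (\ref{S1}), the left-hand side is $o(U(x))$. Using again that $\mu((x-L,x])=o(U(x))$ for fixed $L$, we deduce the following for measurable $f:[0,\infty)\to[0,1]$ and constants $\beta,C\ge0$:
\begin{align}
f(t)\le\beta U(t)+C\ov H(t)\text{ for large }t\ &\Longrightarrow\ \int_{(x/2,x]}f(x-a)\,\mu(da)\le\beta J(x)+o(U(x)),\label{fup}\\
f(t)\ge\beta U(t)-C\ov H(t)\text{ for large }t\ &\Longrightarrow\ \int_{(x/2,x]}f(x-a)\,\mu(da)\ge\beta J(x)-o(U(x)).\label{flow}
\end{align}

\emph{Step 2: the convolution.} If a sum of two terms exceeds $x$, then one of them exceeds $x/2$. By inclusion and exclusion, for large $x$,
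$$\ov{K^{*2}}(x)=2\big(U(x)+J(x)\big)-U(x/2)^2.$$
By (\ref{loc}) and (\ref{S1}), $U(x/2)^2\le2U(x)^2+2C_2^2\ov H(x/2)^2=o(U(x))$. Thus
\begin{equation}\label{UJ}
\tfrac12\ov{K^{*2}}(x)\sim U(x)+J(x).
\end{equation}

\emph{Step 3: the upper bound.} We have $U^\eta(x)=\sum_{i\ge0}E[\ov H(x/\Pi_i);\Pi_i>\eta]$. Hence $U^\eta\ge\ov H$, and $U^\eta(x-L)\sim U^\eta(x)$ because $H\in\cL$. So (\ref{near}) gives $P(A>x)\lesssim U^\eta(x)$. Apply the comparison principle to $a\mapsto P(R/8>x-a)\one(a>x/2)$, and note that the measure with tail $U^\eta$ is dominated by $\mu$. This gives
$$P(A>x/2,\ A+R'/8>x)\le(1+o(1))\Big\{U^\eta(x)+\int_{(x/2,x]}P\big(R>8(x-a)\big)\,\mu(da)\Big\}.$$
By Lemma \ref{l3} and (\ref{fup}), the integral is at most $J(x)+o(U(x))$. Insert this in (\ref{split}), and let $x\to\infty$ and then $\eta\downarrow0$. We obtain
\begin{equation}\label{upper}
P(R>x)\lesssim U(x)+J(x).
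\end{equation}

\emph{Step 4: the lower bound.} Since $K\in\cL$ and $\pi_L\to1$ as $L\to\infty$, the first term in (\ref{low}) shows that $\chi\gtrsim U$. Fix $\beta\in(0,1)$ and a small $\eta>0$. By (\ref{loc}), for large $t$,
$$\chi(t/\eta)\ge\beta U(t/\eta)\ge\beta U(t)-C_{1/\eta}\ov H(t).$$
Keep only the events $\{\Pi_i>\eta\}$ in the sum in (\ref{low}). By (\ref{late}) with $\zeta=X$, and by (\ref{flow}), that sum is at least
$$\int_{(x/2,x]}\chi\Big(\frac{x-a}{\eta}\Big)\mu(da)-\frac{C_2U(x)}{V(2\eta)}\ \ge\ \beta J(x)-\frac{C_2U(x)}{V(2\eta)}-o(U(x)).$$
Letting $\beta\uparrow1$ and $\eta\downarrow0$, and using (\ref{UJ}), we get $\chi(x-L)\gtrsim\frac12\pi_L\ov{K^{*2}}(x)$. The class $\cL$ is closed under convolution (Embrechts and Goldie (1980)), so $K^{*2}\in\cL$. Letting $L\to\infty$ gives $\chi(x)\gtrsim\frac12\ov{K^{*2}}(x)$. Together with (\ref{UJ}) and (\ref{upper}), this proves (\ref{main}).

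\emph{Step 5: change of premium.} Now let $G$ be arbitrary. Suppose that (\ref{dom}) holds, and let $c\ge0$. By Lemma \ref{l2}, the model with losses $Z_i-c$ again satisfies the hypotheses of (\ref{main}). So $\psi_c\sim\frac12\ov{K_c^{*2}}$, where $\ov K_c=\min\{1,U_c\}\sim\ov K$. If $P(Y>1)>0$, then $K$ and $K_c$ are subexponential, and $\ov{K_c^{*2}}\sim\ov{K^{*2}}$. If $Y\le1$, the same relation follows from
$$\tfrac12\ov{K_c^{*2}}(x)\sim\int_{(x/2,\infty)}\ov K_c(x-a)K_c(da)\sim\int_{(x/2,\infty)}\ov K_c(x-a)K(da)\sim U(x)+J(x).$$
Here we used, in turn, (\ref{UJ}) for the new model, the comparison principle, and (\ref{fup})--(\ref{flow}).

Conversely, if (\ref{dom}) fails, then $P(Y>1)>0$. We always have $\frac12\ov{K^{*2}}\gtrsim U$. So Theorem \ref{th2}(ii) shows that, for large $c$, $\psi_c$ is asymptotic neither to $\frac12\ov{K^{*2}}$ nor to $U$. This completes the proof of Theorem \ref{th1}. Corollary \ref{cor1} also follows, since $\frac12\ov{K^{*2}}\sim U$ means that $K\in\cS$.\hfill$\Box$

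\subsection{Proof of Theorem \ref{th2}}

In this subsection $P(Y>1)>0$. The next two lemmas need neither (\ref{dom}) nor a class assumption on $F$. The first uses a stopping argument of the familiar good-$\lambda$ type.

\begin{lemma}\label{l6}
There is a constant $C^*$ such that $P(R>x/4)\le C^*U(x)$ for all $x>0$.
\end{lemma}

\begin{proof}
Let $\rho$ be the first $n$ with $\xi_1+\cdots+\xi_n>x$. If $R>3x$, $\xi_\rho\le x$ and $\Pi_\rho\le\delta x$, then $\sum_{i>\rho}\xi_i/\Pi_\rho>1/\delta$. Hence
$$P(R>3x)\le U(x)+V(\delta x)+P(R>1/\delta)P(R>x).$$
Also $V(\delta x)\le U(x)/\ov F(1/\delta)$. Choose $\delta$ with $d_3P(R>1/\delta)\le1/2$. By (\ref{dbl}), the ratio $f(x)=P(R>x)/U(x)$ satisfies $f(3x)\le C+f(x)/2$ for all $x>0$. It is bounded on $(0,3]$, and therefore on $(0,\infty)$. One more use of (\ref{dbl}) ends the proof.
\end{proof}

The second lemma shows that, when one discounted loss is of order $x$, all the others together usually act like a bounded change in that loss.

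\begin{lemma}\label{l7}
For all $t,b,w>0$,
\begin{equation}\label{past}
\sum_{i\ge1}P\Big(\Pi_i>t,\ \max_{1\le j<i}\Pi_j\le b,\ D_{i-1}>w\Big)\le C_2d_2\,\Theta(b/w)V(t).
\end{equation}
Moreover, for each $\eps>0$ there is $L$ such that, for all $x>0$,
\begin{equation}\label{palm}
\sum_{i\ge1}P\big(x/2<\xi_i\le2x,\ D-\xi_i>L\Pi_i\big)\le\eps U(x).
\end{equation}
\end{lemma}

\begin{proof}
We have $\one(D_{i-1}>w)\le\sum_{1\le j<i}\min\{1,|Z_j|\Pi_j/w\}$. Condition on the discount factors, and sum first over $i>j$. The left-hand side of (\ref{past}) is then at most
$$\sum_{j\ge1}E\big[\phi(\Pi_j/w)V(t/\Pi_j);\ \Pi_j\le b\big].$$
For $k\ge0$ and $z=2^{-k-1}b$, the events $\{z<\Pi_j\le2z\}$ contribute at most
$$\phi(2^{-k}b/w)\,V\Big(\frac{t}{2z}\Big)\,C_2P(\sigma_z<\infty)\le C_2\phi(2^{-k}b/w)V(t/2),$$
by the two inequalities in (\ref{occ}). Summing over $k$ and using (\ref{dbl}) gives (\ref{past}).

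On $\{\xi_i>0\}$ we have $D-\xi_i=D_{i-1}+(D-D_i)$, and $(D-D_i)/\Pi_i$ is a copy of $D$ independent of the first $i$ pairs. So the events $\{D-D_i>L\Pi_i/2\}$ contribute at most $P(D>L/2)U(x/2)$ to (\ref{palm}).

To treat the events $\{D_{i-1}>L\Pi_i/2\}$, note that $X_i$ is independent of $(\Pi_i,D_{i-1})$. Fix its value $a>0$ and put $t=x/(2a)$. We must bound
$$\sum_iP(t<\Pi_i\le4t,\ D_{i-1}>Lt/2).$$
Let $M>1$. By the strong Markov property and (\ref{occ}), the indices $i\ge\sigma_{Mt}$ contribute at most
$$C_4P(\sigma_{Mt}<\infty)\le C_4V(t)/V(1/M).$$
By (\ref{past}), the other indices contribute at most $C_2d_2\Theta(2M/L)V(t)$. Now integrate against $F(da)$, and use $EV(x/(2X))=U(x/2)\le d_2U(x)$. The sum in (\ref{palm}) is at most
$$d_2\Big\{P(D>L/2)+\frac{C_4}{V(1/M)}+C_2d_2\Theta(2M/L)\Big\}U(x).$$
Choose first $M$ and then $L$ large.
\end{proof}

Fix $\eps>0$, and let $L$ be as in (\ref{palm}). Let $\Gamma$ be the union of the events in (\ref{palm}), so that $P(\Gamma)\le\eps U(x)$.

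\emph{An upper bound.} For $c\ge0$ let $R_c=\sum_i(X_i-c)^+\Pi_i$, so that $\psi_c(x)\le P(R_c>x)$. Let $\rho$ be the first time at which the partial sums of $R_c$ exceed $x/4$. Then $X_\rho>c$ on $\{\rho<\infty\}$, and $P(\rho<\infty)\le C^*U(x)$ by Lemma \ref{l6}.

Let $\delta>0$. The event $\{\rho<\infty,\Pi_\rho>\delta x\}$ has probability at most $\ov F(c)V(\delta x)$. The event that $\rho<\infty$, $\Pi_\rho\le\delta x$ and the terms of $R_c$ after $\rho$ add up to more than $x/4$ has probability at most $C^*U(x)P(R_c>1/(4\delta))$. Outside these two events, $R_c>x$ implies $\xi_\rho>x/2$. If in addition $\Gamma$ does not occur, then either $\xi_\rho>x$ or
$$x<R_c\le(X_\rho-c)\Pi_\rho+D-\xi_\rho\le(X_\rho-c+L)\Pi_\rho .$$
Consequently, for all $x>0$,
\begin{equation}\label{ub}
\begin{split}
\psi_c(x)\le{}&\sum_iP\big((X_i+(L-c)^+)\Pi_i>x,\ X_i>c\big)+\ov F(c)V(\delta x)\\
&+\big\{\eps+C^*P\big(R_c>1/(4\delta)\big)\big\}U(x).
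\end{split}
\end{equation}

\emph{Proof of (i).} By Lemma \ref{l2} and (\ref{dbl}), $K\in\cL\cap\cD$. For $c=0$ the sum in (\ref{ub}) is at most $U_{-L}(x)\sim U(x)$. Since $V(\delta x)=o(U(x))$, and $\eps$ and $\delta$ are arbitrary, $\psi\lesssim U$.

For the lower bound put $\xi^*=\sup_i\xi_i$. Since $\xi_i\to0$, we may decompose according to the last exceedance of $x$:
\begin{equation}\label{max}
P(\xi^*>x)=\sum_iP\Big(\xi_i>x,\ \sup_{j>i}\xi_j\le x\Big)\ge U(x)-V(\delta x)-P(\xi^*>1/\delta)U(x).
\end{equation}
Suppose that $\xi_i>x$, $S_\infty\le x$, $\sup_{j\ge1}\Pi_j\le\delta x$, and that $\Gamma$ does not occur. Note that $S_\infty\ge\xi_i-(D-\xi_i)$. If $\xi_i\le2x$, it follows that $(X_i-L)\Pi_i\le x$. If $\xi_i>2x$, it follows that $D_{i-1}>x/2$ or $(D-D_i)/\Pi_i>1/(2\delta)$. Sum over $i$, applying (\ref{past}) conditionally on $X_i=a$, with $t=x/a$, $b=\delta x$ and $w=x/2$. We obtain
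$$P(\xi^*>x,\ S_\infty\le x)\le V(\delta x)+U(x)-U_L(x)+\big\{\eps+C_2d_2\Theta(2\delta)+P\big(D>1/(2\delta)\big)\big\}U(x).$$
Subtract this from (\ref{max}), use Lemma \ref{l2}, and let $\delta,\eps\downarrow0$. This gives $\chi\gtrsim U$, and (i) follows.

\emph{Proof of (ii).} Take $\delta=1$ and $c\ge\max\{L,1\}$ in (\ref{ub}). The sum there is at most $U(x)-P(1<X\le c)V(x)$. As $c\to\infty$, we have $\ov F(c)\to0$, and $R_c\to0$ a.s.\ because $R<\infty$. Hence, for all sufficiently large $c$ and all $x>0$,
$$\psi_c(x)\le(1+2\eps)U(x)-\tfrac12\ov F(1)V(x).$$
If (\ref{dom}) fails, it suffices to choose $\eps$ with $4\eps<\ov F(1)\limsup V(x)/U(x)$.\hfill$\Box$

\subsection{Proof of Theorem \ref{th3}}

Suppose that one of (a), (b), (c) holds, and let $T\in\cS$ be the distribution whose tail on $(0,\infty)$ is $\ov K$, $\psi$ or $\chi$, respectively. By Lemma \ref{l5},
$$\pi_LU(x+2L)\le\chi(x)\le\psi(x),\qquad x>L.$$
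So in each case $U=O(\ov T)$, and in particular $\ov H=O(\ov T)$. By Lemma \ref{l3} and (\ref{near}), the independent variables $R'/8$ and $A$ have tails of order $O(\ov T)$. For $x>2L$,
$$P(A>x/2,\ A+R'/8>x)\le P(A>x-L)+P(A+R'/8>x,\ A>L,\ R'/8>L).$$
Insert this in (\ref{split}), and use (\ref{near}), (\ref{S1}) and the fact that $U-U^\eta$ is nonincreasing. Given $\eps>0$, choose first $\eta$ small and then $L$ large. We find that, for all large $x$,
\begin{equation}\label{sand}
(1-\eps)U(x+2L)\le\chi(x)\le\psi(x)\le U(x-2L)+\eps\ov T(x).
\end{equation}
In case (a), this gives $\chi\sim\psi\sim U$. Then (b) and (c) hold, since $\cS$ is closed under tail equivalence. In cases (b) and (c), it gives
$$(1-\eps)\ov T(x+2L)\le U(x)\le\ov T(x-2L)/(1-\eps)$$
for large $x$. Hence $U\sim\ov T$, and (a) holds.\hfill$\Box$

\subsection{Proof of Proposition \ref{pr1}}

The tail $\ov F$ will consist of flat stretches separated by short drops, and every second stretch will be much longer, on the logarithmic scale, than the next. For $n\ge1$ let $p_n=e^{-2^n}/n$. Let $\ell_n=n^3$ for even $n$ and $\ell_n=1$ for odd $n$. Define
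$$a_0=1,\qquad w_n=e^na_{n-1},\qquad a_n=e^{\ell_n}w_n .$$
Then $2a_{n-1}<w_n<a_n/2<a_n-w_n$. Let $\ov F$ be continuous, with $\ov F(0)=1$ and $\ov F=p_n$ on $[a_{n-1},a_n-w_n]$, and let $\log\ov F$ be linear on $[0,1]$ and on each $[a_n-w_n,a_n]$. Since $\log a_n=O(n^4)$, we have $\sum_na_n^kp_n<\infty$ for all $k$. So all moments of $F$ are finite.

Let $a_n/2\le x<a_{n+1}/2$. On $[x-a_{n-1},x]$ the slope of $-\log\ov F$ is at most $(2^n+1)/w_n$. Also $\ov F(x)\ge p_{n+1}=p_n^2n^2/(n+1)$. Therefore
$$\frac{\ov{F^{*2}}(x)}{\ov F(x)}\le\frac{2\ov F(x-a_{n-1})+\ov F(a_{n-1})^2}{\ov F(x)}\le2\exp\Big(\frac{2^n+1}{e^n}\Big)+\frac{n+1}{n^2}\to2 .$$
The lower limit of this ratio is always at least $2$, so $F\in\cS$.

Now let $n\to\infty$ through even values. We have $\ov H(sx)\le\ov F(x)$, and the interval $[a_{m-1},a_m)$ contains $O(m+\ell_m)$ of the points $2^ka_n$. By (\ref{loc}),
$$U(sa_n)\le C_2\sum_{k\ge0}\ov F(2^ka_n)=O\Big(\sum_{m>n}(m+\ell_m)p_m\Big)=O(np_{n+1})=O(n^2p_n^2).$$
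On the other hand, $U(s(a_n-w_n))\ge P(Y=s)p_n$. Since $E\log Y>-\infty$, the strong law of large numbers and Fatou's lemma give $\liminf_{t\downarrow0}V(t)/\log(1/t)>0$. Hence, for some $\gamma>0$ and all large even $n$,
$$U(sw_n)\ge\ov F(a_n/2)V(2sw_n/a_n)\ge p_nV(2e^{-n^3})\ge\gamma n^3p_n .$$
It follows that
$$\ov{K^{*2}}(sa_n)\ge\ov K\big(s(a_n-w_n)\big)\ov K(sw_n)\ge\gamma P(Y=s)n^3p_n^2 .$$
Thus $\ov{K^{*2}}(sa_n)/U(sa_n)\to\infty$, and in particular $K\notin\cS$. The assertions now follow from Theorems \ref{th1} and \ref{th3}.\hfill$\Box$

\section{Discussion}

We look separately at the two conditions in Corollary \ref{cor1}. The first matters only when $P(Y>1)>0$. Given the first, the second matters only when $Y\le1$.

\subsection{On condition (\ref{dom})}

\begin{pron}\label{pr2}
Let $\kappa>0$.

(i) If $EY^\kappa<1$ and $x^\kappa\ov F(x)\to\infty$, then (\ref{dom}) holds.

(ii) If $EY^\kappa=1$ and $EY^\kappa\log^+Y<\infty$, then (\ref{dom}) holds if and only if $EX^\kappa=\infty$.
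\end{pron}

\begin{proof}
(i) Markov's inequality gives $V(x)=O(x^{-\kappa})$, while $U(x)\ge\ov G(y)\ov F(x/y)$ for every $y>0$.

(ii) The usual exponential change of measure and the renewal theorem, in its arithmetic or nonarithmetic form, give $V(t)\asymp t^{-\kappa}$ as $t\to\infty$. By (\ref{occ}), $V(t)=O(\log(1/t))$ as $t\downarrow0$. Thus $t^\kappa V(t)$ is bounded on $(0,\infty)$ and bounded away from $0$ on $[1,\infty)$. Since $U(x)=EV(x/X)$,
$$C^{-1}E[X^\kappa;X\le x]\le x^\kappa U(x)\le CEX^\kappa,$$
and the assertion follows.
\end{proof}

Part (i) covers the usual assumption that $F\in\cD$ and $EY^\kappa<1$ for some $\kappa$ above the upper Matuszewska index of $F$. In part (ii), the case $EX^\kappa<\infty$ is the one studied by Kesten (1973) and Goldie (1991). Theorem \ref{th2} treats every long-tailed $F$ in the remaining case. For independent risks, it thereby removes the regular variation assumed by Damek and Ko\l odziejek (2020).

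The words ``for all $c\ge0$'' cannot be dropped from the necessity statements. Let $Z\ge0$ be subexponential with finite mean, let $\log Y$ be nonarithmetic, and let $EY=1$ and $m=EY\log Y<\infty$. Goldie's (1991) Theorem 4.1 gives $\psi(x)\sim EZ/(mx)$. The renewal theorem gives $V(x)\sim1/(mx)$, and hence $U(x)\sim EZ/(mx)$. So (\ref{sbj}) and (\ref{main}) hold at the particular level $c=0$, although (\ref{dom}) fails.

\subsection{On the condition $K\in\cS$}

Proposition \ref{pr1} combines an irregular $F$ with an atom at the top of $G$. Mild regularity of either distribution restores (\ref{sbj}).

\begin{pron}\label{pr3}
Let $F\in\cS$, and let $G$ have right endpoint $s\le1$. Then $K\in\cS$, and hence $\psi(x)\sim U(x)$, in each of the following cases:

(i) $F\in\cA\cup\cD\cup\cS^*$;

(ii) $\ov G(s-t)$ is regularly varying with a positive index as $t\downarrow0$.
\end{pron}

\begin{proof}
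If $F\in\cD$, then $K\in\cL\cap\cD$. In the other cases, by (\ref{UJ}), we must show that $J=o(U)$. If $F\in\cA$, then $\ov H(\lambda x)\le q\ov H(x)$ for some $\lambda>1$, some $q<1$ and all large $x$. So $U=O(\ov H)$ by (\ref{loc}), and (\ref{fup}) applies with $f=\ov K$ and $\beta=0$.

For the remaining cases, Fubini's theorem gives, for $L$ large and $x>2L$,
$$J(x)\le\mu\big((x-L,x]\big)+U(x/2)^2+I_L(x),\qquad I_L(x)=\int_{(L,x/2]}\big(U(x-u)-U(x)\big)\mu(du).$$
The first two terms are $o(U(x))$. It therefore suffices to prove that
\begin{equation}\label{IL}
\lim_{L\to\infty}\limsup_{x\to\infty}I_L(x)/U(x)=0 .
\end{equation}

Let $F\in\cS^*$ and $\eps>0$. Since $F\in\cL$, there is $L$ such that $\int_L^{x-L}\ov F(x-u)\ov F(u)\,du\le\eps\ov F(x)$ for large $x$. Bounding two independent discount factors by their maximum, which is at most $1$, we get
$$\int_L^{x-L}\ov H(x-u)\ov H(u)\,du\le\eps E\ov F\big(x/\max\{Y_1,Y_2\}\big)\le2\eps\ov H(x).$$
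For integer $L\ge1$, two applications of (\ref{loc}) give
$$I_L(x)\le C_2^2\sum_{L\le n<x/2}\ov H(x-n-1)\ov H(n)\le C_2^2\int_{L-1}^{x/2}\ov H(x-2-u)\ov H(u)\,du .$$
As $H\in\cL$, (\ref{IL}) follows.

In case (ii), put $g(t)=\ov G(s-t)$. By Potter's bounds (Bingham et al.\ (1987)) there are $\gamma,C>0$ such that $g(2t)\le Cg(t)$ for $t>0$, and $g(t)\le C(t/t')^\gamma g(t')$ for $0<t\le t'\le1$. We claim that
\begin{equation}\label{three}
\ov G\big((1-a)y\big)\le C'\ov G(y)+C'(a/b)^\gamma\,\ov G\big((1-b)y\big),\qquad y>0,\ 0<a\le b\le1/2 .
\end{equation}
We may assume that $(1-a)y<s$ and $b>2a$, as (\ref{three}) is trivial otherwise. If $ay\le s-y$, the left-hand side is at most $g(2(s-y))\le C\ov G(y)$. If not, it is at most $g(2ay)\le C^3(a/b)^\gamma g(by/2)$, and $by/2\le s-(1-b)y$. This proves (\ref{three}).

Since $U(x)=\sum_iE\ov G(x/(X_i\Pi_{i-1}))$, we deduce that
$$U(x-u)\le C'U(x)+C'(u/v)^\gamma U(x-v),\qquad 0<u\le v\le x/2 .$$
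Apply this with $u=B\Pi_i$ and $v=\min\{B,x/2\}$. Given $B>0$, the conditional expectation of $\sum_{i\ge0}(B\Pi_i/v)^\gamma\one(B\Pi_i\le v)$ is at most $C_2/(1-2^{-\gamma})$, by (\ref{occ}). Using also (\ref{loc}), we obtain
\begin{align*}
I_L(x)&\le\sum_{i\ge0}E\big[U(x-B\Pi_i);\ L<B\Pi_i\le x/2\big]\\
&\le C'U(L)U(x)+C''E\big[U(x-v);\ B>L\big]\\
&\le\big(C'U(L)+C''\ov H(L)\big)U(x)+C''C_2P(B_1>x/2,\ B_2>L,\ B_1+B_2>x).
\end{align*}
Now (\ref{IL}) follows from (\ref{S1}).
\end{proof}

In particular, the lower bound in Theorem \ref{thB} is sharp, and (\ref{sbj}) holds for every $F\in\cS$ satisfying (\ref{stand}) when $Y$ has a beta distribution.

\section{Application}

Consider an insurer who collects premiums at a constant rate $c\ge0$ and earns interest with constant force $r>0$. The claims $X_1,X_2,\ldots$ are independent with distribution $F$, and $E\log^+X_1<\infty$. They arrive at the epochs $t_i=\theta_1+\cdots+\theta_i$ of an independent renewal process with positive inter-arrival times and renewal function $m(t)=\sum_{i\ge1}P(t_i\le t)$. The ruin probability is
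$$\Psi(x)=P\Big(\sup_{t\ge0}\Big\{\sum_{i:\,t_i\le t}X_ie^{-rt_i}-c\int_0^te^{-ru}du\Big\}>x\Big).$$
Take $Z_i=X_i$ and $Y_i=e^{-r\theta_i}$. Then (\ref{stand}) and (\ref{dom}) hold, and
$$U(x)=\int_0^\infty\ov F(xe^{rt})\,dm(t).$$
The relation $\Psi\sim U$ was obtained under additional assumptions by Asmussen (1998) for Poisson arrivals and by Hao and Tang (2008) for renewal arrivals, among others. We can now say exactly when it holds for subexponential claims.

\begin{Corol}
Let $F\in\cS$. Then $\Psi(x)\sim\frac12\ov{K^{*2}}(x)$ for every inter-arrival distribution. Consequently,
\begin{equation}\label{ren}
\Psi(x)\sim\int_0^\infty\ov F(xe^{rt})\,dm(t)
\end{equation}
if and only if $K\in\cS$. This is the case if $F\in\cA\cup\cD\cup\cS^*$, or if $P(\theta_1\le t)$ is regularly varying with a positive index as $t\downarrow0$, as it is for gamma inter-arrival times. For constant inter-arrival times, (\ref{ren}) fails for some $F\in\cS$ with all moments finite.
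\end{Corol}

\begin{proof}
The discounted premiums never exceed $c/r$, so
$$P(S_\infty>x+c/r)\le\Psi(x)\le P(S_\infty>x).$$
The first assertion follows from Theorem \ref{th1} and $K^{*2}\in\cL$. The others follow from Propositions \ref{pr3} and \ref{pr1}, since $\ov G(1-t)=P(\theta_1<-r^{-1}\log(1-t))$ for $0<t<1$.
\end{proof}

\end{document}
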